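\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{cite}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathsf{L}^2}
\newcommand{\W}{\mathsf{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\interval}{(\ell_-,\ell_+)}

\begin{document}

\title[Singular Schr\"odinger operators with prescribed spectrum]
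{A short construction of singular Schr\"odinger operators with prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Schr\"odinger operator, $\delta$-interaction, inverse spectral problem,
pure point spectrum}

\begin{abstract}
We give a short proof of a theorem of J.~Behrndt and A.~Khrabustovskyi, by which
the essential spectrum and a bounded part of the discrete spectrum of a
Schr\"odinger operator with $\delta$-interactions on a bounded interval can be
prescribed. The operator is built by attaching one small interval at a time.
Near each junction we add finitely many weak $\delta$-interactions, chosen so that
no eigenvalue below a given level moves. The limit operator has an orthonormal
basis of eigenfunctions, and its eigenvalues can be prescribed completely on a
half-line $(-\infty,T]$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

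A differential operator on a bounded domain can have essential spectrum if the
boundary or the coefficients are irregular enough. R.~Hempel, L.~Seco, and
B.~Simon \cite{HSS91} realized closed subsets of $[0,\infty)$ as essential spectra
of Neumann Laplacians, and R.~Hempel, T.~Kriecherbauer, and P.~Plankensteiner
\cite{HKP97} were able to fix a bounded part of the discrete spectrum as well.
The problem of prescribing finitely many eigenvalues had been solved earlier by
Y.~Colin de Verdi\`ere \cite{CdV87}. In dimension one the irregularity has to come
from the coefficients. J.~Behrndt and A.~Khrabustovskyi prescribed the essential
spectrum by means of $\delta'$-interactions in \cite{BK19}, and in \cite{BK22} they
obtained the analogue of \cite{HKP97} for $\delta$-interactions. The essential
spectrum for $\delta$-interactions on the half-line was treated by
G.A.~Agafonkin \cite{A23}. This paper contains a short and elementary proof of the
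main theorem of \cite{BK22}.

\subsection{The problem and the main result}

Let $\interval$ be a bounded interval, let $(z_k)_{k\in\Z}$ be a strictly increasing
sequence with $z_k\to\ell_\pm$ as $k\to\pm\infty$, and let $(\gamma_k)_{k\in\Z}$ be
a sequence of real numbers. To the formal expression
\begin{gather*}
-\frac{\dd^2}{\dd x^2}+\sum_{k\in\Z}\gamma_k\,\delta(\cdot-z_k)
\end{gather*}
we assign the operator $\HH_\gamma$ in $\LL\interval$ which acts as $u\mapsto-u''$
on each interval $(z_k,z_{k+1})$. Its domain consists of all $u\in\LL\interval$ such
that $u\in\W^{2,2}(z_k,z_{k+1})$ for every $k$, the piecewise derivative $u''$
belongs to $\LL\interval$, and
\begin{gather}\label{jump}
u(z_k+0)=u(z_k-0),\qquad u'(z_k+0)-u'(z_k-0)=\gamma_k u(z_k),\qquad k\in\Z.
\end{gather}
No conditions are imposed at $\ell_\pm$. Thus, if $\HH_\gamma$ is self-adjoint,
it is the only self-adjoint realization of the formal expression.

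The spectral data are a set $S_\ess\subset\R$, a sequence $S_\disc=(s_k)_{k\in\N}$,
and a bounded interval $(T_1,T_2)$. As in \cite{BK22} we suppose that
\begin{align}
\label{S1}
&S_\ess\text{ is closed and bounded from below},\\
\label{S2}
&S_\ess\cap[T_1,T_2]=\overline{\OO}\text{ for some open set }\OO\subset(T_1,T_2),\\
\label{S3}
&\text{the }s_k\text{ are pairwise distinct points of }
(T_1,T_2)\setminus\overline{\OO},\\
\label{S4}
&S_\disc\text{ accumulates only at points of }S_\ess.
\end{align}

\begin{theorem}[{\cite[Theorem~1.1]{BK22}}]\label{th:main}
Under the assumptions \eqref{S1}--\eqref{S4} one can choose $\interval$,
$(z_k)_{k\in\Z}$, and $(\gamma_k)_{k\in\Z}$ such that $\HH_\gamma$ is self-adjoint
and bounded from below,
\begin{gather*}
\sigma_\ess(\HH_\gamma)=S_\ess,\qquad
\sigma_\disc(\HH_\gamma)\cap(T_1,T_2)=S_\disc,
\end{gather*}
and every $s_k$ is a simple eigenvalue.
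\end{theorem}

We derive it from the following stronger statement, in which the essential and the
discrete spectrum no longer have to be distinguished.

\begin{theorem}\label{th:pp}
Let $M\subset\R$ be a nonempty, at most countable set and let $T\in\R$. Then one can
choose $\interval$, $(z_k)_{k\in\Z}$, and $(\gamma_k)_{k\in\Z}$ such that
\begin{itemize}
\item[{\rm (i)}] $\HH_\gamma$ is self-adjoint, it has an orthonormal basis of
eigenfunctions, and all its eigenvalues are simple;
\item[{\rm (ii)}] the set $\Lambda$ of eigenvalues contains $M$, and
$\Lambda\setminus M$ is a subset of $(T,\infty)$ without finite accumulation points.
\end{itemize}
\end{theorem}

\subsection{Idea of the proof and comparison with earlier work}

Our building blocks are those of \cite{BK22}, which in turn imitate the rooms and
passages of \cite{HSS91}. A \emph{room} is a short interval with one
$\delta$-interaction that produces a given eigenvalue, and neighbouring rooms are
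separated by a very strong $\delta$-interaction, which we call a \emph{wall}.
The difficulty is that a wall of finite strength shifts the eigenvalues.

In \cite{BK22}, which contains the only proof of Theorem~\ref{th:main} known to us,
all walls are fixed first. The essential spectrum is found from Weyl's theorem,
after trace estimates have shown that a resolvent difference is compact. The
discrete spectrum requires eigenvalue bounds that are uniform in the parameters, the
multi-dimensional intermediate value theorem of \cite{HKP97} to readjust the rooms,
a diagonal argument, and a proof of norm resolvent convergence.

We instead undo the shift as soon as it occurs. Each time a room is attached, we
place a few weak $\delta$-interactions near the new wall. By the implicit function
theorem their strengths can be chosen so that \emph{all} eigenvalues up to a level
$E_n$ stay exactly where they were, while the eigenfunctions change very little.
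Here $E_n\to\infty$ as the number $n$ of rooms grows. An interaction, once placed,
is never altered, and neither is an eigenvalue below the current level. The
eigenfunctions therefore converge to an orthonormal basis which diagonalizes
$\HH_\gamma$, and none of the tools listed in the previous paragraph is needed.
Because of the weak interactions our operator differs from the particular one
for which Theorem~\ref{th:main} is restated in \cite[Theorem~4.4]{BK22}.

The scheme of adding one eigenvalue at a time and restoring the spectrum with the
implicit function theorem was used for infinite matrices with a given graph by
K.~Hassani Monfared and E.~Khanmohammadi \cite{HK15,K17}. They readjust the old
diagonal entries at each step and pass to the limit in the operator norm. That the
squares of eigenfunctions are the gradients of the eigenvalues, and that they are
linearly independent, is classical in inverse Sturm--Liouville theory; see
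J.~P\"oschel and E.~Trubowitz \cite{PT87}. No result of these works is assumed
below.

\subsection{Structure of the paper}

Section~\ref{sec:delta} contains two elementary lemmas on $\delta$-interactions.
The main step, the coupling of two intervals, is carried out in
Section~\ref{sec:glue} and iterated in Section~\ref{sec:iter}. Both theorems are
proved in Section~\ref{sec:spec}.

\section{$\delta$-interactions on a bounded interval}\label{sec:delta}

In this section we fix the notation, construct a room, and show that strong walls
make $\HH_\gamma$ self-adjoint. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ always
refer to $\LL$, and $\delta_z=\delta(\cdot-z)$.

\subsection{Finitely many interactions}

A \emph{finite potential} on a bounded open interval $\I$ is a sum
$q=\sum_{k=1}^m\gamma_k\delta_{z_k}$ with distinct points $z_k\in\I$ and
$\gamma_k\in\R$. We write $\Hf_{\I,q}$ for the self-adjoint operator in $\LL(\I)$
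associated with the closed form
\begin{gather*}
\|u'\|^2+\sum_{k=1}^m\gamma_k|u(z_k)|^2,\qquad u\in\W^{1,2}_0(\I).
\end{gather*}
It acts as $-u''$ on the piecewise $\W^{2,2}$-functions that vanish at the endpoints
of $\I$ and satisfy \eqref{jump} at $z_1,\dots,z_m$, and its spectrum is purely
discrete. The inequality $|u(z_k)|^2\le2\|u\|\|u'\|$ gives
\begin{gather}\label{lower}
\Hf_{\I,q}\ge-\Big(\sum_{\gamma_k<0}|\gamma_k|\Big)^2.
\end{gather}
By a solution of $-u''+qu=\lambda u$ we mean a function that satisfies
$-u''=\lambda u$ away from the points $z_k$ and \eqref{jump} at these points.
A solution is determined by its value and derivative at an endpoint. Hence the
eigenvalues of $\Hf_{\I,q}$ are simple, and the eigenfunctions can be taken real and
have nonzero derivatives at both endpoints.

\begin{lemma}\label{lemma:room}
Let $\J$ be an open interval with length $d$ and midpoint $y$, and let
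$\mu\le E<(\pi/d)^2$. Then
$\sigma(\Hf_{\J,\alpha\delta_y})\cap(-\infty,E]=\{\mu\}$ for some $\alpha\in\R$.
\end{lemma}

\begin{proof}
Let $-w''=\mu w$, $w(0)=0$, $w'(0)=1$. Since $\mu<(\pi/d)^2$ we have $w(d/2)\ne0$.
For $\alpha=-2w'(d/2)/w(d/2)$ the function $x\mapsto w(d/2-|x-y|)$ is an
eigenfunction with eigenvalue $\mu$. On the subspace $\{u:u(y)=0\}$ of codimension
one the form equals $\|u'\|^2\ge(\pi/d)^2\|u\|^2$. By the min-max principle the
second eigenvalue is thus larger than $E$.
\end{proof}

\subsection{Infinitely many interactions}

Let $\HH_\gamma^0$ be the restriction of $\HH_\gamma$ to the functions with compact
support in $\interval$, and put $r_k=\min\{z_k-z_{k-1},\,z_{k+1}-z_k\}$.
Self-adjointness tests similar to the next one were obtained by A.~Kostenko and
M.~Malamud \cite{KM10} with the help of Jacobi matrices.

\begin{lemma}\label{lemma:sa}
One has $(\HH^0_\gamma)^*=\HH_\gamma$. If $|\gamma_k|r_k^3$ is unbounded both as
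$k\to+\infty$ and as $k\to-\infty$, then $\HH_\gamma$ is self-adjoint.
\end{lemma}

\begin{proof}
Integration by parts shows $\HH_\gamma\subset(\HH_\gamma^0)^*$. Conversely, let
$v\in\dom((\HH_\gamma^0)^*)$. Testing against $\mathsf{C}_0^\infty(z_k,z_{k+1})$ we
see that $v\in\W^{2,2}(z_k,z_{k+1})$ and that $(\HH_\gamma^0)^*v=-v''$ on this
interval. Testing against $u\in\dom(\HH^0_\gamma)$ supported near $z_k$, for which
$u(z_k)$ and $u'(z_k-0)$ are arbitrary, we obtain \eqref{jump} for $v$.

Now let $u,v\in\dom(\HH_\gamma)$. By \eqref{jump} the Wronskian
$W=u\overline{v'}-u'\overline{v}$ is continuous, and
\begin{gather*}
\gamma_kW(z_k)=u'(z_k+0)\overline{v'(z_k-0)}-u'(z_k-0)\overline{v'(z_k+0)}.
\end{gather*}
Rescaling the embedding $\W^{2,2}(0,1)\subset\mathsf{C}^1[0,1]$ to an interval of
length $r_k$ gives
\begin{gather*}
|u'(z_k\pm0)|\le Cr_k^{-3/2}\big(\|u\|+r_k^2\|\HH_\gamma u\|\big),
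\end{gather*}
and the same holds for $v$. Hence $|\gamma_k|r_k^3\,|W(z_k)|$ is bounded in $k$, and
$W(z_k)\to0$ along a subsequence in each direction. Letting $j\to-\infty$ and
$k\to+\infty$ along these subsequences in
\begin{gather*}
\int_{z_j}^{z_k}\big(u\overline{v''}-u''\overline{v}\big)\,\dd x=W(z_k)-W(z_j),
\end{gather*}
we find that $\HH_\gamma$ is symmetric. Thus
$\HH_\gamma\subset\HH_\gamma^*\subset(\HH_\gamma^0)^*=\HH_\gamma$.
\end{proof}

\section{Coupling of two intervals}\label{sec:glue}

Here we show that two adjacent intervals can be joined by a wall without moving the
eigenvalues below a given level $E\in\R$. Let $a<b<c$, let $q_-$ and $q_+$ be finite
potentials on $(a,b)$ and $(b,c)$, respectively, and assume that
\begin{gather}\label{disjoint}
\Hf_-=\Hf_{(a,b),q_-}\text{ and }\Hf_+=\Hf_{(b,c),q_+}
\text{ have no common eigenvalue in }(-\infty,E].
\end{gather}
Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $\Hf_-\oplus\Hf_+$ in
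$(-\infty,E]$, and let $\psi_1,\dots,\psi_N$ be corresponding real normalized
eigenfunctions. Each $\psi_j$ vanishes identically on one side of $b$. Finally, let
$U\subset(a,c)$ be an open interval that contains $b$ and no point of $q_\pm$.

\begin{lemma}\label{lemma:points}
There are points $p_1,\dots,p_N\in U\setminus\{b\}$ for which the matrix
$\big(\psi_j(p_i)^2\big)_{i,j=1}^N$ is invertible.
\end{lemma}

\begin{proof}
On $U\setminus\{b\}$ we have $-\psi_j''=\lambda_j\psi_j$, and hence
$g_j=(\psi_j^2)'$ satisfies $-g_j''=4\lambda_jg_j$. Moreover, $g_j$ does not vanish
identically there, since $\psi_j(b)=0$ and one of the derivatives $\psi_j'(b\pm0)$
is nonzero. Being eigenvectors of $-\dd^2/\dd x^2$ with distinct eigenvalues, the
functions $g_j$ are linearly independent on $U\setminus\{b\}$, and so are the
functions $\psi_j^2$. This means that the vectors
$(\psi_1(p)^2,\dots,\psi_N(p)^2)$, $p\in U\setminus\{b\}$, span $\R^N$, and we choose
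a basis among them.
\end{proof}

With these points we set $q(t)=q_-+q_++\sum_{i=1}^Nt_i\delta_{p_i}$ for $t\in\R^N$.

\begin{proposition}\label{prop:glue}
For all sufficiently small $\eps>0$ there is $t(\eps)\in\R^N$ such that the operator
$\Hf^\eps=\Hf_{(a,c),\,q(t(\eps))+\eps^{-1}\delta_b}$ satisfies
\begin{gather*}
\sigma(\Hf^\eps)\cap(-\infty,E]=\{\lambda_1,\dots,\lambda_N\}.
\end{gather*}
Moreover, corresponding real normalized eigenfunctions $\psi_j^\eps$ can be chosen
such that $\|\psi_j^\eps-\psi_j\|\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
For $(\lambda,t)\in\R\times\R^N$ let $u_-$ and $u_+$ be the solutions of
$-u''+q(t)u=\lambda u$ on $[a,b]$ and $[b,c]$, respectively, with
$u_-(a)=u_+(c)=0$ and $u_-'(a)=u_+'(c)=1$. They are continuous in $(x,\lambda,t)$,
and $u_\pm(b)$, $u_\pm'(b)$ are polynomials in $t$ whose coefficients are entire in
$\lambda$. Hence
\begin{gather*}
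F(\lambda,t,\eps)=u_-(b)u_+(b)+\eps\big(u_-'(b)u_+(b)-u_-(b)u_+'(b)\big)
\end{gather*}
is smooth on $\R\times\R^N\times\R$. The zeros of $F(\cdot,0,0)$ are the eigenvalues
of $\Hf_-\oplus\Hf_+$. For $\eps>0$ continue $u_-$ to $[a,c]$ across an interaction
of strength $\eps^{-1}$ at $b$. The Wronskian of $u_+$ and this continuation equals
$F/\eps$. Therefore the zeros of $F(\cdot,t,\eps)$ are exactly the eigenvalues of
$\Hf_{(a,c),\,q(t)+\eps^{-1}\delta_b}$.

\smallskip\noindent
\emph{Step 1: choice of $t(\eps)$.} We claim that there are numbers $\theta_j\ne0$
with
\begin{gather}\label{grad}
\partial_\lambda F(\lambda_j,0,0)=\theta_j,\qquad
\partial_{t_i}F(\lambda_j,0,0)=-\theta_j\,\psi_j(p_i)^2,\qquad i,j=1,\dots,N.
\end{gather}
By symmetry it suffices to consider $\lambda_j\in\sigma(\Hf_-)$. At
$(\lambda,t)=(\lambda_j,0)$ we then have $u_-=\kappa\psi_j$ on $[a,b]$ with
$\kappa\ne0$. In particular $u_-(b)=0$, whereas $u_+(b)\ne0$ by \eqref{disjoint}.
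For arbitrary $(\lambda,t)$ Green's formula on $(a,b)$ reads
\begin{gather*}
u_-(b)\,\psi_j'(b-0)=(\lambda-\lambda_j)\int_a^bu_-\psi_j\,\dd x
-\sum_{p_i<b}t_i\,u_-(p_i)\psi_j(p_i).
\end{gather*}
We differentiate this identity at $(\lambda_j,0)$. Since
$F(\lambda,t,0)=u_-(b)u_+(b)$ and $\psi_j(p_i)=0$ for $p_i>b$, we obtain
\eqref{grad} with $\theta_j=\kappa\,u_+(b)/\psi_j'(b-0)$.

By \eqref{grad} and Lemma~\ref{lemma:points} the implicit function theorem applies
at $(t,\eps)=(0,0)$ to the system
\begin{gather*}
F(\lambda_j,t,\eps)=0,\qquad j=1,\dots,N.
\end{gather*}
It yields a solution $t(\eps)$ with $t(\eps)\to0$ as $\eps\to0$. Thus
$\lambda_1,\dots,\lambda_N\in\sigma(\Hf^\eps)$ for small $\eps>0$.

\smallskip\noindent
\emph{Step 2: there are no other eigenvalues.} Suppose that, along a sequence
$\eps\to0$, the operator $\Hf^\eps$ has an eigenvalue $\nu_\eps\le E$ different from
$\lambda_1,\dots,\lambda_N$. By \eqref{lower} the numbers $\nu_\eps$ are bounded. A
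subsequence therefore converges to a zero of $F(\cdot,0,0)$ in $(-\infty,E]$, that
is, to some $\lambda_j$. By Rolle's theorem $\partial_\lambda F(\cdot,t(\eps),\eps)$
has a zero between $\nu_\eps$ and $\lambda_j$. In the limit we get
$\partial_\lambda F(\lambda_j,0,0)=0$, which contradicts \eqref{grad}.

\smallskip\noindent
\emph{Step 3: the eigenfunctions.} Let again $\lambda_j\in\sigma(\Hf_-)$, and take
$(\lambda,t)=(\lambda_j,t(\eps))$. The continuation of $u_-$ is an eigenfunction of
$\Hf^\eps$, and on $[b,c]$ it equals $\frac{u_-(b)}{u_+(b)}\,u_+$. As $\eps\to0$,
the value $u_-(b)$ tends to zero and $u_+(b)$ has a nonzero limit. Hence this
eigenfunction converges to $\kappa\psi_j$ uniformly on $[a,c]$. It remains to divide
by $\kappa$ and to normalize.
\end{proof}

\section{The operators $\Hf_n$ and their spectra}\label{sec:iter}

We now construct the points and strengths for Theorem~\ref{th:pp}. Write
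$M=\{\mu_n:n\in\N\}$, with repetitions if $M$ is finite, and put
\begin{gather*}
E_n=\max\{T,\,n,\,\mu_1,\dots,\mu_n\}.
\end{gather*}

\subsection{The intervals}

Choose $d_n>0$ with $(\pi/d_n)^2>E_n$ and $\sum_n d_n<\infty$. The $n$th room $\J_n$
is an open interval of length $d_n$, and its midpoint is denoted by $y_n$. We start
with $\I_1=\J_1=(0,d_1)$. For $n\ge2$ we place $\J_n$ next to $\I_{n-1}$, on the
right if $n$ is even and on the left if $n$ is odd. We denote the common endpoint by
$x_n$ and set
\begin{gather*}
\I_n=\I_{n-1}\cup\{x_n\}\cup\J_n,\qquad\interval=\bigcup_{n\in\N}\I_n.
\end{gather*}
For $n\ge2$ let $U_n$ be the open interval between the midpoints of the two rooms
that meet at $x_n$. The intervals $U_n$ are pairwise disjoint and contain no
midpoint. Functions on $\I_n$ are extended by zero to $\interval$.

\subsection{The interactions}

We define by induction finite potentials $q_n$ on $\I_n$ whose points lie in
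$\{y_1,\dots,y_n\}\cup U_2\cup\dots\cup U_n$. We write
\begin{gather*}
\Hf_n=\Hf_{\I_n,q_n},\qquad\Lambda_n=\sigma(\Hf_n)\cap(-\infty,E_n],
\end{gather*}
and along the way we fix real normalized eigenfunctions $\psi^n_\lambda$ of $\Hf_n$
for $\lambda$ in the finite set $\Lambda_n$.

By Lemma~\ref{lemma:room} there is $q_1=\alpha_1\delta_{y_1}$ with
$\Lambda_1=\{\mu_1\}$. Let $n\ge2$ and let $q_{n-1}$ be given. If
$\mu_n\notin\sigma(\Hf_{n-1})$, we use Lemma~\ref{lemma:room} to find $\alpha_n$ such
that $\mu_n$ is the only eigenvalue of $\Hf_{\J_n,\alpha_n\delta_{y_n}}$ in
$(-\infty,E_n]$. Otherwise we take $\alpha_n=0$, and then this operator has no
eigenvalue in $(-\infty,E_n]$. In both cases Proposition~\ref{prop:glue} applies to
$\Hf_{n-1}$ and $\Hf_{\J_n,\alpha_n\delta_{y_n}}$, with $b=x_n$, $U=U_n$, and
$E=E_n$. We set
\begin{gather*}
q_n=q_{n-1}+\alpha_n\delta_{y_n}+\eps_n^{-1}\delta_{x_n}
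+\sum_{i=1}^Nt_i(\eps_n)\delta_{p_i},
\end{gather*}
where $\eps_n>0$ is so small that, with the eigenfunctions from
Proposition~\ref{prop:glue},
\begin{gather}
\label{A}
\Lambda_n=\big(\sigma(\Hf_{n-1})\cap(-\infty,E_n]\big)\cup\{\mu_n\},\\
\label{B}
\sum_{\lambda\in\Lambda_{n-1}}\|\psi_\lambda^n-\psi_\lambda^{n-1}\|\le2^{-n},\\
\label{C}
\eps_n^{-1}\,\mathrm{dist}\big(x_n,\,\partial U_n\cup\{p_1,\dots,p_N\}\big)^3\ge n.
\end{gather}
Here \eqref{B} makes sense because \eqref{A} implies
$\Lambda_{n-1}\subset\Lambda_n$, and \eqref{C} can be achieved because the points
$p_i$ do not depend on $\eps_n$. This completes the induction.

\section{Spectrum of the operator $\HH_\gamma$}\label{sec:spec}

In this section we pass to the limit and prove the two theorems. The points used in
Section~\ref{sec:iter} are the midpoints $y_n$ and finitely many points in each
$U_n$. They accumulate at $\ell_-$ and $\ell_+$ and nowhere else, so they form an
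increasing sequence $(z_k)_{k\in\Z}$. Each point $z_k$ has received its strength
$\gamma_k\in\R$ exactly once. Let $\HH_\gamma$ be the corresponding operator.

\begin{proof}[Proof of Theorem~\ref{th:pp}]
If $z_k=x_n$, then $\gamma_kr_k^3\ge n$ by \eqref{C}. Since the points $x_n$
accumulate at both endpoints, $\HH_\gamma$ is self-adjoint by Lemma~\ref{lemma:sa}.

Put $\Lambda=\bigcup_n\Lambda_n$. By \eqref{A} we have $M\subset\Lambda$, and every
element of $\Lambda_n\setminus\Lambda_{n-1}$ other than $\mu_n$ is larger than
$E_{n-1}\ge\max\{T,n-1\}$. As the sets $\Lambda_n$ are finite, $\Lambda$ has the
properties in (ii). It remains to find an orthonormal basis
$(\psi_\lambda)_{\lambda\in\Lambda}$ with
$\HH_\gamma\psi_\lambda=\lambda\psi_\lambda$. Indeed, $\Lambda$ is then the set of all
eigenvalues, and each of them is simple.

By \eqref{B} the limit $\psi_\lambda=\lim_{n\to\infty}\psi_\lambda^n$ exists in
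$\LL\interval$ for every $\lambda\in\Lambda$. These limits are orthonormal, and
\begin{gather}\label{tail}
\sum_{\lambda\in\Lambda_n}\|\psi_\lambda-\psi_\lambda^n\|\le2^{-n}.
\end{gather}
Let $u\in\dom(\HH_\gamma^0)$. For large $n$ the support of $u$ lies in $\I_n$ and
contains no point that is added after the $n$th step. Hence $u\in\dom(\Hf_n)$ and
$\Hf_nu=\HH_\gamma^0u$. It follows that
\begin{gather*}
(\HH_\gamma^0u,\psi_\lambda)=\lim_{n\to\infty}(\Hf_nu,\psi_\lambda^n)
=\lambda(u,\psi_\lambda).
\end{gather*}
Since $(\HH_\gamma^0)^*=\HH_\gamma$, we conclude that
$\psi_\lambda\in\dom(\HH_\gamma)$ and $\HH_\gamma\psi_\lambda=\lambda\psi_\lambda$.

Finally, we expand the same function $u$ in the eigenfunctions of $\Hf_n$. The
eigenvalues outside $\Lambda_n$ are larger than $E_n\ge n$, so their contribution
has norm at most $\|\Hf_nu\|/n$. Together with \eqref{tail} this gives
\begin{gather*}
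\Big\|u-\sum_{\lambda\in\Lambda_n}(u,\psi_\lambda^n)\,\psi_\lambda\Big\|
\le\frac1n\|\HH^0_\gamma u\|+2^{-n}\|u\|\to0\quad\text{as }n\to\infty.
\end{gather*}
Thus the closed span of the functions $\psi_\lambda$ contains the dense set
$\dom(\HH_\gamma^0)$, and they form an orthonormal basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{S3} and \eqref{S4} the set $S_\ess$ is not empty. Let $(\xi_m)_{m\in\N}$
run through an at most countable dense subset of $S_\ess$, taking each value
infinitely often. The set $V=\OO\cup(\R\setminus[T_1,T_2])$ is open, and
$S_\ess\subset\overline{V}$ by \eqref{S2}. Hence there are pairwise distinct points
$\nu_m\in V$ with $|\nu_m-\xi_m|<1/m$. Since $S_\ess$ is closed and \eqref{S4} holds,
the set of accumulation points of
\begin{gather*}
M=\{\nu_m:m\in\N\}\cup\{s_k:k\in\N\}
\end{gather*}
is $S_\ess$. We apply Theorem~\ref{th:pp} to this set, with $T=T_2$. By \eqref{S1}
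and \eqref{S3} the set $M$ is bounded from below, and hence so is $\HH_\gamma$.

By (i) the essential spectrum of $\HH_\gamma$ is the set of accumulation points of
$\Lambda$, and by (ii) this set is $S_\ess$. Consequently,
\begin{gather*}
\sigma_\disc(\HH_\gamma)\cap(T_1,T_2)=(\Lambda\setminus S_\ess)\cap(T_1,T_2)
=(M\setminus S_\ess)\cap(T_1,T_2).
\end{gather*}
Every $\nu_m$ in $(T_1,T_2)$ belongs to $\OO\subset S_\ess$, while all $s_k$ lie in
$(T_1,T_2)\setminus S_\ess$ by \eqref{S2} and \eqref{S3}. The last set is therefore
$S_\disc$, and its elements are simple eigenvalues by (i).
\end{proof}

\begin{remark}
The lower bound in \eqref{S1} was used only to make $\HH_\gamma$ semibounded. The
other assertions of Theorem~\ref{th:main} hold without it. One may also take for $M$
a dense subset of an arbitrary nonempty closed set $\Sigma\subset\R$. Then
$\sigma(\HH_\gamma)$ and $\Sigma$ coincide on $(-\infty,T]$, and
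$\sigma_\ess(\HH_\gamma)$ is the set of accumulation points of $\Sigma$. The
additional eigenvalues above $T$ cannot be avoided in general, because $\HH_\gamma$
is never bounded from above.
\end{remark}

\end{document}
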